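# Compact hyperbolic Coxeter 4-polytopes with eight facets: a classification by hand outside three combinatorial types

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Ma and Zheng [MZ] and, independently, Burcroff [B] proved that there are exactly 348 compact Coxeter polytopes in $\mathbb H^4$ with eight facets. Both proofs are computer searches, and the one in [MZ] tests several hundred thousand candidate matrices. Mcleod [M] reproduced the census with a third program. I know of no proof by hand.

This paper replaces the search by a direct argument, except for the types called T8 (the cube), T9 and T10 in §4.

**Theorem.** Consider compact Coxeter polytopes in $\mathbb H^4$ with eight facets, up to isometry.

1. Exactly 314 have a Lannér subdiagram of order four.
2. Among the others, exactly 12 have at least three pairs of disjoint facets and are not of type T8, T9 or T10. One of these has two dihedral angles $\pi/12$.

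Two earlier results complement the theorem. Neither is used in its proof.

- A compact Coxeter 4-polytope with at most two pairs of disjoint facets has at most seven facets (Felikson–Tumarkin [FT1], [FT2], [FT3, Theorem 7.1]). Ma and Zheng also use this result.
- There are exactly 12 compact Coxeter 4-cubes (Jacquemet–Tschantz [JT], computer-assisted).

Hence exactly 338 polytopes lie outside types T9 and T10. Section 11 recalls ten examples of those two types, one with an angle $\pi/7$.

**This falls short of the full theorem.** I do not prove that these ten are the only polytopes of types T9 and T10. That statement still rests on the searches in [B, MZ].

Some of the tools are old. Truncation and gluing along Lannér diagrams appear in [K, S, CLM, MZ], and local determinants in [V2, E]. What is new, as far as I know, is the following:

- a Pfaffian congruence, used to remove the unbounded labels (Lemmas 2 and 3);
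- one six-node classification that settles six types (Lemma 6);
- an orbit count that gives 294 polytopes without solving any equation (§5).

Decimals are rounded values of explicit expressions and can be checked on a pocket calculator. They serve only to exclude cases.

## 2. Conventions

The *nodes* are the outer unit normals of the facets, in $\mathbb R^{4,1}$. Put
$$\gamma_m=2\cos(\pi/m),\qquad \sigma_m=4-\gamma_m^2,\qquad \varphi=\gamma_5 .$$
If facets $e,f$ meet at angle $\pi/m_{ef}$, then $(e,f)=-w_{ef}/2$, where $w_{ef}=\gamma_{m_{ef}}$. Otherwise the pair is *dotted*.

Write $e\sim f$ ("joined") if $m_{ef}\ge3$. Such an edge is *simple* if its label is 3, and *heavy* otherwise. The path with labels $p,q,\dots$ is $[p,q,\dots]$. Sets are written by juxtaposition. The pairs $A=\{a,a'\}$ and $B=\{b,b'\}$ have labels $m_A,m_B$ and weights $w_A,w_B$.

By [V1], the sets of facets that meet are exactly the elliptic sets, and they form the boundary complex $K$ of a simplicial 4-polytope. The minimal non-faces are the dotted pairs and the Lannér diagrams. The labelled complex determines the polytope [A].

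I use the following classical lists without comment.

- The connected elliptic diagrams on three or four nodes are $[3,k]$ and $[3,3,k]$ with $k\le5$, the path $[3,4,3]$, and the star with simple edges.
- The Lannér triples are the cycles with a heavy edge and the paths $[3,{\ge}7]$ and $[{\ge}4,{\ge}5]$.
- The Lannér quadruples are $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, the star $Y$ with labels $5,3,3$, and the cycles $Q_{pq}=(p,3,q,3)$ with $p,q\in\{3,4,5\}$ not both 3.

They imply one further rule.

**(R)** If $sty$ and $stz$ are Lannér while $syz$ and $tyz$ are elliptic, then $s\sim t$.

Indeed, otherwise $y$ and $z$ are joined to both $s$ and $t$. The four labels are at most 5, hence all heavy, and $syz$ is not elliptic.

## 3. Tools

Let $L$ be a Lannér diagram with Gram matrix $G_L$, and put $N_L=-G_L^{-1}$. The dual basis is timelike, so $N_{ij}\ge\sqrt{N_{ii}N_{jj}}>0$. Let $\bar e$ be the projection of $e$ to the Euclidean space $L^\perp$, and put $c_e=(-(e,l))_{l\in L}$. Then
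$$(\bar e,\bar f)=(e,f)+c_e^TN_Lc_f. \tag{1}$$

For a triple $ijk$, put $\Delta=w_{ij}^2+w_{ik}^2+w_{jk}^2+w_{ij}w_{ik}w_{jk}-4$. Then
$$N_{ii}=(4-w_{jk}^2)/\Delta,\qquad N_{ij}=(2w_{ij}+w_{ik}w_{jk})/\Delta .$$
Say that $i$ has *type* $(p,q;r)$ on $\{j,k\}$ if its two labels are $p,q$ and $m_{jk}=r$. Put
$$d_i=\frac1{N_{ii}}=d(p,q;r)=\frac{\gamma_p^2+\gamma_q^2+\gamma_p\gamma_q\gamma_r}{\sigma_r}-1 .$$
Thus $1+d_i$ is the squared length of the projection of $i$ to the span of $j,k$.

We have $d(p,p;r)=d(2,p;2r)$. So if $i$ is the only node joined to $\{j,k\}$, we may *fold* the type $(p,p;r)$ to $(2,p;2r)$ without changing whether the Gram matrix is singular. Write $(p;r)$ for either $(2,p;r)$ or $(p,p;r/2)$.

**Table 1.** Values of $d$ for $p,q\le5$, increasing with $r$.

| type | first $r$ | values |
|---|---|---|
| $(3;r)$ | 7 | .328, .707, 1.137, 1.618, 2.150, 2.732, 3.365, 4.049, 4.783, 5.569, 6.404, 7.291, 8.228 |
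| $(4;r)$ | 5 | .447, 1, 1.656, 2.414, 3.274, 4.236 |
| $(5;r)$ | 4 | .309, .894, 1.618, 2.477, 3.469, 4.595 |
| $(3,4;r)$ | 3 | .471, 1.5, 2.827, 4.449 |
| $(3,5;r)$ | 3 | .745, 1.953, 3.512, 5.421 |
| $(4,5;r)$ | 2 | .1545, 1.302, 2.927, 5.021 |

If $S$ is an elliptic quadruple and $e_S$ is the projection to its span, then for $e,f\notin S$
$$(e,f)=(e_S,f_S)-\sqrt{(|e_S|^2-1)(|f_S|^2-1)}\ \ge\ 1-\tfrac12|e_S-f_S|^2. \tag{2}$$

A *hexad* is a set of six nodes with no dotted pair. Its Gram matrix is singular.

**Lemma 1.** Suppose a hexad splits in exactly one way into Lannér triples $I,J$. Put $C=(w_{ij}/2)_{i\in I,j\in J}$.

(a) The spectral radius $\rho$ of $N_ICN_JC^T$ equals 1. As a function of the labels, $\rho$ strictly increases with those between $I$ and $J$, and strictly decreases with those inside $I$ or $J$.

(b) $\Sigma:=\sum_{i\in I,j\in J} w_{ij}/(2\sqrt{d_id_j})\le1$, with equality if there is only one connecting edge.

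(c) If $x$ is the only node of $J$ joined to $I$, then $d_x=c_x^TN_Ic_x$.

*Proof.* Write a linear relation as $\sum\alpha_ii=\sum\beta_jj$, with positive coefficients and disjoint supports. Neither side is empty, because the polytope has interior points. The common vector has non-positive square, so neither support is elliptic. The supports are therefore $I$ and $J$.

Taking products with the nodes gives $\alpha=N_IC\beta$ and $\beta=N_JC^T\alpha$. This gives $\rho=1$, part (c), and the equality case of (b). Substituting $N_{ik}\ge(d_id_k)^{-1/2}$ gives $\Sigma\le1$. Monotonicity follows from Perron–Frobenius and $dN=N\,dG\,N$. ∎

Fix a valuation $\nu$ on $\overline{\mathbb Q}$ with $\nu(2)=1$. For a hexad put
$$H=\sum w_{ij}w_{kl}w_{mn},$$
summed over its perfect matchings.

**Lemma 2.** If a six-node diagram without dotted pairs has singular Gram matrix $G$, then $\nu(H)\ge1$.

*Proof.* This is a form of the classical fact that a discriminant is a square modulo 4. Write $2G=M+M^T$ with $M$ upper unitriangular. The polynomial $f(t)=\det(tM+M^T)$ is monic and palindromic of degree 6, and its coefficients are algebraic integers. Since $f(1)=0$, it is divisible by $(t-1)^2$. So 4 divides $f(-1)=\operatorname{Pf}(M^T-M)^2$. The Pfaffian is congruent to $H$ modulo 2. ∎

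For $m\ge3$, we have $\nu(\gamma_m)=2/m$ if $m$ is a power of 2, and $\nu(\gamma_m)=0$ otherwise.

**Lemma 3.** Let $m\ge6$, and let $\mu$ be $0$ or $\sqrt2^{\,i}\varphi^j$ with $i,j\in\mathbb Z$. Then $\nu(\gamma_m+\mu)\le\frac14$, with two exceptions. The valuation is $\frac12$ when $m=6$ and $\mu=\varphi^{3k}$, and when $m=10$ and $\mu=\varphi^{3k+2}$.

*Proof.* Unless both terms have valuation 0, their valuations differ and the claim is clear. Since $\varphi^3\equiv1\pmod 2$, we may replace $\varphi^j$ by $2\cos\beta$, where $\beta=\pi/3,\pi/5,2\pi/5$ for $j\equiv0,1,2\pmod3$.

The sum then equals $2\cos\psi_+\cdot2\cos\psi_-$, where $\psi_\pm=(\beta\pm\pi/m)/2\in(0,\pi/2)$. A factor has positive valuation only if its angle is an odd multiple of some $\pi/2^k$, and that valuation is $2^{1-k}$. This happens for at most one factor, since $\psi_++\psi_-=\beta$. Finally, an angle equals $\pi/4$ only in the two stated cases. ∎

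**Lemma 4.** Let $L=Ax$ be Lannér, and let $e_1,\dots,e_n$ be the sides of the 2-face $A$, in cyclic order. The angles $\theta(e_i,e_{i+1})$ between consecutive vectors $\bar e_i$ sum to $360^\circ$.

*Proof.* The projection of $x$ to $A^\perp$ is timelike, so it defines a point of the plane of the face. In the Klein model centred there, the $\bar e_i$ are the outer normals of a convex Euclidean polygon. ∎

## 4. Cutting into pieces

Cut $K$ along all its missing tetrahedra. This writes $K$ canonically as a connected sum, along a tree, of *pieces* without missing tetrahedra. If the pieces have $n_i$ nodes, then $\sum(n_i-4)=4$.

The gluing tetrahedra are the Lannér quadruples. I call them *ports*. Within a piece, a quadruple containing no dotted pair or Lannér triple is elliptic unless it is a port.

The following table lists the pieces with at most seven nodes [G, Chapter 6], and those with eight nodes and at least three dotted pairs [GS].

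| piece | dotted pairs | Lannér triples |
|---|---|---|
| simplex | none | none |
| $C_3*C_3$ | none | two disjoint triples |
| $C_3*C_4$ | diagonals of a square | the other three nodes |
| $\Pi$ | $uv$ | $Av,Ax,Bx,Bu$ |
| cyclic | none | consecutive triples in $\mathbb Z/7$ |
| T1 | diagonals of a pentagon | the other three nodes |
| T2 | $bz,zv,vz',z'b'$ | $Av,Ax,Bx$ |
| T3 | $x'v,vv',v'x$ | $Av,Ax,Ax',Bx,Bx',Bv'$ |
| T4 | $12,23,34$ | $A2,A3,Ax,1xy,4xy,14y$ |
| T5 | $12,23,34$ | $A2,A4,Ax,1xy,4xy,13y$ |
| T6 | $12,23,34$ | $xye,2xe,3ye,1xf,4yf,14f$ |
| T7 | $06,z1,z5$ | $012,123,234,345,456$ |
| T8 | four disjoint pairs | none |
| T9 | $yy',xz',z'z,zx'$ | $Ax,Ax'$ |
| T10 | $v_ib_i$ for $i=1,2,3$ | $Av_1,Av_2,Av_3,b_1b_2b_3$ |

The eight-node list can also be recovered directly. No node lies in three dotted pairs, since its link would be a missing tetrahedron. If some node lies in two, its link is a bipyramid, and $K$ is a stellar subdivision of a triangle in a seven-vertex sphere. This gives T1–T7 and T9. Otherwise the dotted pairs are disjoint, which gives T8 and T10.

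A *realisation* of a labelled piece is a family of unit vectors in $\mathbb R^{4,1}$ with the prescribed products, and with products $\le0$ on dotted pairs.

**Lemma 5.** Realisable pieces with eight nodes in total, glued along all their ports, give a compact Coxeter polytope. So does a realisable eight-node piece with connected diagram.

*Proof.* Let $n$ be a unit normal to the span of a port. By (1), every other node has $|(e,n)|\ge1$, and nodes with opposite signs of $(e,n)$ have product $\le-1$. In each summand, the nodes off the port are connected through non-dotted pairs, so they have the same sign. Place the two summands on opposite sides. This realises their sum.

The final diagram is connected. Indeed, of the four nodes off a port, two lie on the same side, and they cannot both be orthogonal to the port.

By [V1, Theorems 2.1 and 3.1], an indecomposable Gram matrix of signature $(4,1)$ with non-positive off-diagonal entries defines a polyhedron whose faces are the elliptic sets. The tetrahedra of $K$ are thus vertices. Every edge from one of them ends at another, so they are all the vertices, and the polyhedron is compact. ∎

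## 5. Four simplices: 294 polytopes

By (1), every simplex piece with a port is realisable. Its diagram has no triangle, so it is either a port plus an isolated node or one of the six connected triangle-free graphs on five nodes.

The graph $K_{2,3}$ has at least four ports, which is too many. The other five graphs give the following list. Here $k\in\{3,4,5\}$, a *tail* is a pendant edge, and $[5,3,k]$ is omitted from the ports when $k=3$.

| diagram | ports |
|---|---|
| $[5,3,4,3]$ | $[5,3,4]$ |
| $[3,5,3,k]$ | $[3,5,3]$, $[5,3,k]$ |
| cycle $(5,3,k,3,3)$ | $[3,5,3]$, $[5,3,k]$, and a second $[3,5,3]$ if $k=5$ |
| $Y$, tail $k$ at a simple leaf | $Y$, $[5,3,k]$ |
| $Y$, simple tail at the heavy leaf | $Y$, $[3,5,3]$, $[3,5,3]$ |
| $Y$, simple tail at the centre | $Y,Y,Y$ |
| $Q_{5k}$, simple tail at an end of a 5-edge | $Q_{5k}$, $Y$, $[3,5,3]$ |
| $Q_{3k}$ with $k>3$, simple tail off the heavy edge | $Q_{3k}$ |
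| the same with tail labelled 5 | $Q_{3k}$, $Y$, $[5,3,k]$ |

A *cap* on a port, whose nodes are regarded as fixed, is an extension to a simplex with no other port. Counting the isolated node as a cap, we get:

| port | $[3,5,3]$ | $[5,3,4]$ | $Y,Q_{34},Q_{35}$ | others |
|---|---|---|---|---|
| caps | 4 | 2 | 3 | 1 |

The symmetry of $[3,5,3]$ fixes two of its caps, and that of $Y$ fixes one. The tree of four simplices is a star or a path.

**Star.** Cap the eight three-port simplices and apply Burnside's lemma. In the order of the list, this gives
$$\frac{16+4}2+\frac{48+4}2+\frac{27+9+6}6+(36+12+12)+(18+9)=130.$$

**Path.** On each side of the middle port lies a two-port simplex, capped at its other port. Let $h$ be the number of such halves. For the middle ports $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, $Y$ we get, respectively,
$$h=2(2+2+1)=10,\quad 4+4+3=11,\quad 2(4+3)=14,\quad 2(2+1)=6.$$

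No two-port simplex has a symmetry, so the symmetry of a middle port acts freely on its halves. The number of polytopes is therefore $h(h+1)/2$ for the asymmetric port $[5,3,4]$, and $(h^2+2h)/4$ for the others. This gives $30+66+56+12=164$.

## 6. The piece $C_3*C_3$: three polytopes

This piece has one or two ports. Apply Lemma 1 to its triples $I,J$.

**One connecting edge $ij$.** Here $4d_id_j=w_{ij}^2$. If the edge is heavy, both types are $(3;r)$. Label 4 then gives no port, and label 5 has no solution in Table 1.

If the edge is simple, Table 1 forces the types $(4,5;2)$ and either $(3;10)$ or $(5;6)$. The type $(3;10)$ gives no port, and $(5,5;3)$ gives four. The type $(2,5;6)$ gives a solution, with $d$-values $1/(4\varphi)$ and $\varphi$. Its ports are $[5,3,4]$ and $[5,3,5]$.

**Exactly two connecting edges, with a common end $j$.** They are simple and go to the ends of a path $I=[4,5]$ or $[5,5]$. By Lemma 1(c), $d_j=3.219$ or $\varphi$. The first value is not in Table 1. The second gives no port or at least three.

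**Two disjoint connecting edges $i_1j_1,i_2j_2$.** All labels in $I$ and $J$ are now at most 5. A heavy edge of $I$ and a heavy edge of $J$ form a port, except possibly for the pairs $(i_1i_3,j_2j_3)$ and $(i_2i_3,j_1j_3)$. A 4-cycle is also a port.

Suppose both triples have at least two heavy edges. These must be exactly the edges at $i_3$ and $j_3$, and we may assume $i_1\not\sim i_2$. Take all four labels to be 5, with $m_{j_1j_2}=3$ and just two connecting edges, both simple. The relevant $2\times2$ blocks of $N_I,N_J$ have row sums $2\varphi$ and $2/\varphi$, so $\rho=1$. This is a solution with two ports $[5,3,5]$. Every other choice has $\rho>1$ by monotonicity.

Otherwise we may assume that $I$ is a cycle $(3,3,k)$. For such cycles and for paths, every principal $2\times2$ block of $N$ has row sums at least $\sqrt5$. If $J$ is also of this kind, then $\rho\ge5/4$. Three heavy edges in $J$ give three ports. So $J$ is a cycle with two heavy edges.

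Counting ports now shows that $j_1j_2$ is heavy and that there are just two connecting edges, both simple. Lemma 2 reads
$$w_{i_2i_3}w_{j_2j_3}\equiv w_{i_1i_3}w_{j_1j_3}\pmod2.$$
Up to symmetry, this forces $m_{i_1i_3}=m_{j_2j_3}=k$. For $(k,m_{j_1j_2})=(5,5),(5,4),(4,5)$ we get $\rho=.90$, $\rho=1.05$ and $\rho>1.6$. The case $(4,4)$ contains $[4,3,4]$.

So there are two pieces, each with two ports. Capping gives $2\cdot1+1\cdot1=3$ polytopes.

## 7. A triangle and a polygon

Let $L$ be the Lannér triple of $C_3*C_4$, which has one port, or of T1, which has none. Apply Lemma 4 to a pair in $L$ that lies in no port.

Call a polygon node *free* if it is orthogonal to $L$, and *attached* otherwise. Two free nodes cannot be dotted, so there are at most two, and they are consecutive.

If $z$ is free and $e$ is attached, then $\theta(e,z)=90^\circ+\varepsilon$, where $\sin\varepsilon=w_{ez}/(2|\bar e|)$. Let $\Theta$ be the sum of $\theta$ over consecutive attached nodes. With zero, one or two free nodes, Lemma 4 becomes, in degrees,
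$$\Theta=360,\qquad \Theta+\varepsilon+\varepsilon'=180,\qquad \Theta+\varepsilon+\varepsilon'=180/n, \tag{3}$$
where $n$ is the label between the two free nodes. All values below come from (1).

### 7.1. A label at least 6 in $L$

All attached nodes are joined only to the node of $L$ opposite that label. Two of them are consecutive and form a star with $L$. So that node has type $(3;r)$ or $(2,5;r)$.

The type $(2,5;r)$ gives a port for each consecutive attached pair. It therefore requires a square with two free nodes. But then $82<\Theta<90$, and each nonzero $\varepsilon$ exceeds 27, so (3) fails.

For the type $(3;r)$, let $\theta_0$ and $\theta_1$ be the angles for attachment labels $(3,3)$ and $(3,5)$.

| $r$ | $\theta_0$ | $\theta_1$ | $\varepsilon$ at a simply attached node, for labels 3, 4, 5 |
|---|---|---|---|
| 7 | 64.37 | 57.53 | 22.13, 32.19, 37.55 |
| 8 | 74.86 | 69.25 | 25.45, 37.43, 44.06 |
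| 9 | 79.62 | 75.13 | 26.92, 39.81, 47.10 |

All these angles increase with $r$ and stay below 90. A pentagon needs $\theta_0=72$ or $3\theta_0\le180$. A square needs $\theta_1+\theta_0+\varepsilon=180$ or $\theta_1+\varepsilon=180/n$. None of these holds.

### 7.2. All labels of $L$ at most 5

The tables list every consecutive pair whose quadruples with $L$ are elliptic, apart from at most one port. A dagger marks a port. Attached nodes are named by where they attach. Pairs are unjoined unless written with $\sim$, and $\sim$ means label 3 unless stated otherwise. Values of $\varepsilon$ are for labels 3, 4, 5 in order. Label 2 always gives $\varepsilon=0$.

For a cycle with one heavy edge $UU'$, let $T_k$ mean attachment to the third node with label $k$.

| | $(3,3,4)$ | $(3,3,5)$ |
|---|---|---|
| $T_3T_3$ | 74.86 | 82.31 |
| $T_3U,\ T_4U,\ T_5U$ | 65.21, 58.12, 55.33 | 70.99, 64.36, 61.45 |
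| $UU'$; $UU$ | 63.75; none | 69.23†; 75.45† |
| $T_4\sim U$ | 77.36† | 86.88† |
| $U\sim U'$, labels 3, 4, 5 | 83.37†, 91.14†, 94.96† | 91.13†, 100.07†, 104.55† |
| $\varepsilon$ at $T_3$ | 25.45, 37.43, 44.06 | 27.73, 41.15, 48.85 |
| $\varepsilon$ at $T_4$ | 22.50 | 25.91 |
| $\varepsilon$ at $U$ | 23.84, none, 40.84† | 25.64, 37.73†, 44.43† |

For a path $U$–$M$–$V$, let $W$ mean attachment to both ends.

| | $[4,5]$ | $[5,5]$ |
|---|---|---|
| $UV$; $U\sim V$ | 56.55; 75.32 | 65.55; 88.68 |
| $UM$; $U\sim M$ | 55.51; 71.41† | $U$ behaves as $V$ |
| $VM$; $V\sim M$ | 53.02†; 68.18† | 64.52†; 84.17† |
| $VV$; $WV$; $WM$ | 63.43†; 51.11†; 42.43† | 77.38†; 63.77†; none |
| $\varepsilon$ at $U$ | 23.61, none, 40.39† | as at $V$ |
| $\varepsilon$ at $V$ | 21.82, 31.72†, 36.98† | 26.23, 38.69†, 45.66† |
| $\varepsilon$ at $M$; at $W$ | 18.00; 14.09 | 21.82; 18.00 |

For the remaining cycles, all attachments are simple. Any $\varepsilon$ with a heavy label exceeds 40.

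| $L$ | unjoined pairs | joined pairs (†) | $\varepsilon$, label 3 |
|---|---|---|---|
| $(3,4,4)$ | 72.98, 73.40 | 96.97 | 26.5–27.6 |
| $(3,4,5)$ | 75.13†, 75.53, 75.66, 83.48† | 100.05, 100.90 | 27.2–28.7 |
| $(3,5,5)$ | 77.01†, 77.17, 86.19† | 102.99 | 27.7–28.9 |
| $(4,4,4)$ | 76.90 | 103.10 | 28.42 |
| the other three | 78–81 | 104–108 | $>28$ |

**The square: 15 polytopes.** Exactly one term of (3) carries a dagger. With no free node, every sum is below 360. With one free node, add two terms $\theta(f,e)+\varepsilon$ having the same middle node $f$. With two free nodes, there is only one $\theta$.

Every sum from the tables misses its target by more than $0.1$, except the following.

| $L$ | attached nodes | equation | port |
|---|---|---|---|
| $(3,3,4)$ | $T_4\sim U,\ T_3$ | $77.36+65.21+37.43=180$ | $Q_{34}$ |
| $(4,4,4)$ | $e\sim f,\ g$ | $103.10+76.90=180$ | $Q_{34}$ |
| $[4,5]$ | $M\sim V$ | $68.18+21.82=90$ | $Q_{35}$ |
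| $[5,5]$ | $W,\ V$ | $63.77+26.23=90$ | $Y$ |

The second row gives two pieces, since $e$ and $g$ attach to the same node or to different nodes.

These equations are exact. In the first row, put $q=8+3\sqrt2$ and $s=4+\sqrt2$. The squared cosines are $(2-\sqrt2)/q$, $(6+4\sqrt2)/(qs)$ and $(2+\sqrt2)/s$, and they satisfy $\sum\cos^2+2\prod\cos=1$. In the second row, the two products (1) are $\mp1/4$. In the last two rows, $\cos\theta=\sin\varepsilon=1/(2|\bar V|)$.

Dotted nodes have projections at obtuse angles, so their products are negative and the pieces are realised. No symmetry of a piece acts nontrivially on its port. Capping gives $5\cdot3=15$ polytopes.

**The pentagon T1: three polytopes.** No dagger is allowed. Every $\theta$ exceeds 55, so there is at most one free node.

- For cycles with at least two heavy edges, every $\theta$ exceeds 72, which is too large.
- For paths, the allowed pairs form a bipartite graph, so there is a free node. Then $166<\Theta<170$ or $\Theta>186$, and each available nonzero $\varepsilon$ is at least 18.
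- For $(3,3,5)$, every $\theta$ exceeds 61, so there is no free node. The possible sums are 347.2, 353.0, 366.3, 388.9 and 411.5.
- For $(3,3,4)$ with no free node, $\Theta=374.3$ or $\Theta<356$.

This leaves $(3,3,4)$ with one free node. Then $\Theta>165$, so $\varepsilon=\varepsilon'=0$. The only solution is $2\theta(T_4U)+\theta(UU')=180$. It is exact, because $\cos^2\theta(T_4U)=(2+\sqrt2)/q$ and $\cos\theta(UU')=s/q$.

The attached nodes are $(T_4,U,U',T_4)$, $(U,U',T_4,U)$ or $(U,U',T_4,U')$. All three are realised as above.

## 8. The six-node lemma

**Lemma 6.** Suppose the only Lannér subdiagrams of a hexad $ABxv$ are $Av$, $Ax$ and $Bx$. Then $B$ is orthogonal to $Av$, we have $x\not\sim v$, and one of the following rows holds.

| row | type of $x$ on $A$ | edges at $v$ | type of $x$ on $B$ |
|---|---|---|---|
| 1 | $(2,3;10)$ | $m_{va'}=5$ | $(4,5;2)$ |
| 2 | $(2,3;10)$ | $m_{va'}=4$ | $(5;4)$ |
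| 3 | $(2,4;5)$ | $m_{va'}=4$ | $(3;10)$ |
| 4 | $(2,4;8)$ | $m_{va'}=4$ | $(3;8)$ |
| 5 | $(3,4;12)$ | $m_{va'}=4$ | $(3;12)$ |
| 6 | $(3;8)$ | label 4 | $(3;8)$ |
| 7 | $(4;12)$ | label 3 | $(3;12)$ |
| 8 | $(3;7)$ | label 3 | $(3;14)$ |
| 9 | $(3;8)$ | label 3 | $(4;8)$ |
| 10 | $(3;10)$ | label 3 | $(3;10)$ or $(5;6)$ |
| 11 | $(3;18)$ | label 3 | $(3;9)$ |

In rows 1–5, $m_{xa}>m_{xa'}$ and $v\not\sim a$. In rows 6–11, $v$ and $x$ have the same neighbours in $A$.

*Proof.* By (R), $a\sim a'$. The node $x$ has neighbours in both $A$ and $B$. So its labels are at most 5, and it has heavy edges on at most one side.

**Step 1: $A\perp B$.** Suppose $a\sim b$. Then $m_A,m_B\le5$, and $x$ is not joined to both $a$ and $b$. So one of $Ax,Bx$ is a path with two heavy edges ending at $x$. On the other side, $x$ must have type $(3,3;r)$. Both $m_A$ and $m_B$ are then heavy, and $AB$ is not elliptic.

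Put $\delta_A=w_{xa}w_{va'}+w_{xa'}w_{va}$, and define $\delta_B$ likewise. Now
$$H=w_B\delta_A+w_A\delta_B+w_Aw_Bw_{xv}. \tag{4}$$

**Step 2: $x\not\sim v$.** Otherwise all edges at $x$ are simple, and $x,v$ have no common neighbour. Hence $m_A\ge7$, $m_B\ge4$ and $v\perp B$. Then $H=w_B(w_A+\gamma_l)$ with $l\le5$. Lemma 3 gives $\nu(H)\le\frac34$, contradicting Lemma 2.

**Step 3: $v\perp B$.** Suppose $v\sim b'$. Then $m_B$ and all labels at $v$ are at most 5. Also $v\not\sim b$. Otherwise $x$ has an edge labelled 5 to $B$, and it is the middle edge of a path from $A$ to $v$.

First suppose $x\sim b'$. Then $x,v$ have no common neighbour in $A$. Say $x\sim a$ and $v\sim a'$.

- If $xa$ is heavy, then $x$ has type $(3,3;m_B)$ on $B$, and the edges at $v$ are simple. So $m_A\ge7$ and $H=w_A+w_Bw_{xa}$, contradicting Lemmas 2 and 3.
- If $xa$ is simple, then $m_A\ge7$ and $H=w_Aw_{xb}w_{vb'}+w_Bw_{va'}$. For $m_B=2$ this is $\varphi w_A$, which is impossible. Otherwise the path $b$–$b'$–$v$–$a'$ has at most one heavy edge. Lemmas 2 and 3 force both $w_{xb}w_{vb'}$ and $w_Bw_{va'}$ to have positive valuation. Then $H=\sqrt2$ or $\sqrt2(w_A+1)$, so $\nu(H)\le\frac34$.

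Now suppose $x\not\sim b'$. Then $xb$ and $bb'$ are heavy, and all other edges at $x$ and $v$ are simple. So $H=w_Aw_{xb}+w_B\delta_A$ with $\delta_A\in\{0,1,2\}$.

If $\delta_A=1$, then $m_A\ge7$ and $\nu(H)\le\frac12$. Otherwise Lemma 2 forces $m_A=m_{xb}=4$. Then $x$ and $v$ are joined to both nodes of $A$, and $\Sigma=1/\sqrt{.447\cdot.471}>1$.

**Step 4: the equation.** Let $m=m_A$. Let $(p,p')$ and $(l,l')$ be the labels from $x$ and $v$ to $(a,a')$, and put $\delta=\gamma_p\gamma_{l'}-\gamma_{p'}\gamma_l$. Fold $B$ if possible, and let $d$ be the value of $x$ on $B$. Lemmas 1(c) and 2 give
$$d=\frac{\gamma_p^2+\gamma_{p'}^2+\gamma_p\gamma_{p'}\gamma_m-\delta^2/4}{\gamma_l^2+\gamma_{l'}^2+\gamma_l\gamma_{l'}\gamma_m-\sigma_m},\qquad \nu(w_B\delta)\ge1. \tag{5}$$
For $p'=2$, the equation reads $4d\cdot d(m,l;l')=\gamma_p^2$.

At a common neighbour of $x$ and $v$, the labels are $(3,3)$, $(3,4)$, $(3,5)$ or $(4,3)$. Only $(3,3)$ is possible if $x$ has a heavy edge to $B$.

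*Case $\delta=0$.* The nodes $x,v$ have the same neighbours, and each has a single label. Replacing $m$ by $2m$ if there are two neighbours, we get $d=\gamma_p^2/(\gamma_l^2-\sigma_m)$ with $m\ge7$. Compare with Table 1.

- For $(p,l)=(3,3)$, the values are $4.049,\ 2.414,\ 1.879,\ 1.618,\ 1.465,\ 1.366,\ 1.297,\dots$. They decrease to 1 and reach $1.137$ at $m=18$. This gives rows 8–11.
- For $(4,3)$, the values are doubled. They pass $2.150$ between $m=23$ and $m=24$, where they are $2.160$ and $2.146$. This gives row 7.
- For $(3,4)$, we have $.5<d<.81$, giving row 6.
- For $(3,5)$, we have $.38<d<.54$, which no type $(3;r)$ satisfies.

*Case $\delta\ne0$, with $x$ simply joined to $A$.* Then $\nu(\delta)\le\frac12$, so $m_B\in\{2,4\}$ and $x$ has a heavy edge to $B$. If $p=p'=3$, then $\delta=\pm1$. This forces $m_B=2$ and $d=.1545$, whereas (5) gives $d>1$. So we may take $p'=2$, $m\ge7$ and $l\le3$.

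If $m_B=4$, then $l'=4$. Since $d(m,l;4)>.62$, we get $d=.309$ and $d(m,l;4)=.809$. This is row 2.

If $m_B=2$, then $d(m,l;l')=\varphi$. Unless $(l,l')=(2,5)$, this value is below $4/3$ or above 2. This gives row 1.

*Case $\delta\ne0$, with a heavy edge from $x$ to $A$.* The type on $B$ is $(3;r)$, so $\nu(\delta)\ge\frac34$.

If $p'=2$, then $p=4$, $l'\in\{4,8\}$ and $m\ge5$. Since $d(m,l;l')=1/(2d)<1.53$, we have $(l,l')=(2,4)$. Thus $d=1/(2\cos(2\pi/m))$, giving rows 3 and 4.

If $p,p'\ge3$, then $\delta$ is a difference of two of $0,1,\sqrt2,\varphi,2,\sqrt2\varphi,\varphi^2$. These must be 2 and 0. So, up to symmetry, $(p,p',l,l')=(4,3,2,4)$ and $d=\sqrt2/(\gamma_m-\sqrt2)$. For $m\ge5$, the values are $6.939,\ 4.449,\ 3.647,\ 3.262,\dots$, all above $2.41$. Only $2.732$, at $m=12$, is a value of type $(3;r)$. This is row 5. ∎

## 9. Six applications of Lemma 6

### T6: no polytopes

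Apply the lemma with $(A,v,x,B)=(xe,2,y,4f)$. Its rows show that $m_{ye}\le4$, and that $m_{xe}\le4$ forces $(m_{xe},m_{ye})=(4,3)$. The symmetric application to $(ye,3,x,1f)$ gives a contradiction.

### T5: no polytopes

Apply the lemma to $(1y,3,x,A)$. Thus $1\sim y$, both nodes are orthogonal to $A$, and $m_{xy}\le4$. Since 4 is joined to $A$, we have $m_{4x},m_{4y}\le5$.

If $4\not\sim x$, then $m_{4y}=5$ is the middle label of a path from 1 to $A$, which is impossible. So $4\sim x$, and the neighbours of $x$ and $4$ in $A$ are, say, $a$ and $a'$ respectively. For the hexad $A14xy$,
$$H=w_A(w_{4x}w_{1y}+w_{4y}w_{1x}+w_{14}w_{xy})+w_{xa}w_{4a'}w_{1y}.$$

If $4\not\sim y$, then $m_{4x}=5$, $m_{xy}=4$, and 1 is joined to neither 4 nor $x$. So $H=w_{1y}(\varphi w_A+1)$, with $(m_{1y},m_A)=(5,10)$, $(8,8)$ or $(12,12)$.

If $4\sim y$, then $m_{1y}\in\{4,5\}$. The edges $4y$ and $4a'$ are simple, $m_A\ge7$, and $4xy$ is a cycle. If $x$ has type $(2,4;5)$ on $1y$, then $H=\varphi(\gamma_{10}w_{4x}+1)$. Otherwise its type is $(3,3;m_{1y})$. Then $m_{4x}=4$ and $H\equiv w_A+w_{1y}\pmod{\sqrt2}$.

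In every case $\nu(H)<1$ by Lemma 3.

### T3: one polytope

The lemma applies to $(A,v,x,B)$ and to $(B,v',x',A)$. The nodes $x,x'$ cannot have common neighbours in both pairs. So assume that their only neighbours in $A$ are $a$ and $a'$ respectively. Comparing the two columns of types gives $m_A\in\{8,10,12\}$.

Use (2) with $S=AB$. If $m_A=8$ or $10$, the rows show that each of $A,B$ contributes less than $.67$ to $|x_S-x'_S|^2$. Then $(x,x')>0$, which is impossible.

If $m_A=12$, then $m_{xa}=4$ and $m_{x'a'}=3$, and we may take $m_{x'b}=4$. Avoiding $[4,3,4]$ forces $x\not\sim b$, so $m_{xb'}=3$ and $m_B=12$. Row 5 for $x'$ gives $(x,x')=-1.75$, which is impossible.

Row 7 gives the hexagon $(12,3,4,12,3,4)$, with simple edges $va$ and $v'b$. Put $R=2+\sqrt3$. Then (2) gives
$$(x,x')=2\sqrt2R\cos15^\circ-(3R-1)=0,\qquad (x,v)=(x',v')=0.$$
The dotted products are $-1.67,-2.73,-1.67$. This is the polytope with two angles $\pi/12$.

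### T4: four polytopes

Apply the lemma to $(A,3,x,1y)$ and $(A,2,x,4y)$. The triple $14y$ is orthogonal to $A$. Let $d$ be the value of $x$ on $A$, and put $n=m_{14}$. By Lemma 1(c), $d=F:=c_x^TN_{14y}c_x$.

*Suppose $x$ is joined to neither 1 nor 4.* Put $k=m_{xy}$. Then $4d\cdot d(m_{1y},m_{4y};n)=\gamma_k^2$.

- For $k=3$, the labels $m_{1y}=m_{4y}=r$ agree, and $4d\cos(2\pi/r)>1$ in every row. The left side is too large.
- For $k=5$, we need $d(m_{1y},m_{4y};n)=.405$, with both labels in $\{4,6\}$. The possible values are $\frac14$, $\frac12$, or at least 1.
- For $k=4$, row 9 gives the exact solution $m_{1y}=m_{4y}=8$, $n=2$.

*Suppose $x\sim1$ and $x\not\sim4$* (or symmetrically). Then $n\le5$. After folding $A$, Lemma 2 gives
$$\nu(w_{xy}\gamma_n+w_{1x}w_{4y})\ge\tfrac34 .$$
The rows allow $(m_{xy},m_{1x})=(3,3),(5,5),(5,4),(4,4)$.

The first fails by Lemma 3. In the second, $n=2$ and $m_{4y}\in\{4,6\}$, and in the third, $n=3$. Both fail. The fourth forces $n=2$, $m_{1y}=4$ and $m_{4y}=8$. Then $F=3.62$, whereas $d=.707$.

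*Suppose $x$ is joined to both 1 and 4.* All edges at $x$ are simple, and $n=2$. The types on $1y$ and $4y$ are $(3;r)$, with
$$(r,d)=(8,.707),\ (14,.328),\ (10,1.618),\ (9,7.291).$$
If $x\sim y$, then $r=10$ or $14$, and $F=5.05$ or $2.65$. If $x\not\sim y$, then $F=1/(2\cos(2\pi/r))$. This equals $d$ exactly when $r=8$.

In the two solutions, the dotted products are $(-1.85,-2.41,-1.85)$ and $(-3.41,-10.66,-3.41)$. In each, $x$ has type $(3;8)$ on $A$, which has two forms. This gives four polytopes.

### T2: four polytopes

Apply Lemma 6, and then Lemma 4 to $L=Ax$ and the square $b,b',z,z'$. The nodes of $B$ attach to $L$ only at $x$. Formula (1) gives the following values of $\theta(b,b')$.

| row | 1 | 2 | 3 | 6 | 8 | 9 | 10, $(3;10)$ | 10, $(5;6)$ | others |
|---|---|---|---|---|---|---|---|---|---|
| $b'$ free | none | 126.63 | 139.61 | 142.57 | 137.26 | 135 | 152.27 | 136.95 | $>151$ |
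| both attached | 74.89 | 73.26 | 99.23 | 105.14 | 94.52 | 90 | 124.54 | 93.90 | $>123$ |

Suppose $z,z'$ are free. Then $b,b'$ are attached, and $\theta(b,b')+\varepsilon+\varepsilon'=180/n$. In rows 1 and 2, a nonzero $\varepsilon$ exceeds 25. So only row 9 works, with $n=2$ and $\varepsilon=\varepsilon'=0$. Here $(\bar b,\bar b')=0$ exactly.

Otherwise an attached node of $zz'$ is consecutive to an attached node of $B$. If $m_A\ge6$, all edges at $x$ are then simple. So the other three angles are among the port-free values of §7.

If $b'$ and $z$ are both free, the angle sum exceeds $126+55+180>360$. In the remaining cases, adding the tabulated values misses 360 by more than $0.5$, with one exception. It is in row 6:
$$105.14+74.86+90+90=360.$$
Here $b,b',z$ are simply joined to $x$, and $z'$ is free and orthogonal to $b,z$. The equation is exact, since $(\bar b,\bar b')=-(\bar b',\bar z)=-\sqrt2/4$.

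In both solutions $\bar v$ bisects the angle between $\bar b$ and $\bar b'$. All dotted pairs therefore have projections at obtuse angles, and their products are negative. The two forms of $(3;8)$ on $A$ give four polytopes.

### The piece $\Pi$: two polytopes

There is exactly one port. By (R), $a\sim a'$ and $b\sim b'$.

Suppose the port is $AB$. As in Step 1 of Lemma 6, we may assume that $Ax$ is a path with two heavy edges and that $x$ has type $(3,3;m_B)$ on $B$, with $m_B\le5$. Then $u$ has the same type on $B$. For the hexad $Ax\,|\,Bu$, we get $\Sigma\ge1/\sqrt{.895\cdot.746}>1$.

So we may assume that the port contains $u$, and Lemma 6 applies to $ABxv$. Use (4) with $u$ in place of $v$.

*Suppose $u$ is joined to $A$.* This is by one simple edge, and $x$ has type $(3,3;4)$, $(3,3;5)$ or $(2,4;5)$ on $A$. In each case $x\not\sim u$.

First let $x$ be joined to both nodes of $B$. If $x,u$ have a common neighbour in $A$, each edge from $u$ to $B$ closes a 4-cycle. A heavy such edge also forms a port with $A$. So there are two ports. If they have no common neighbour in $A$, we are in row 3, and $H=\varphi(\sqrt2+w_{ub}+w_{ub'})$. This forces a label 4 from $u$ to $B$, hence $[4,3,4]$.

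Now let $b$ be the only neighbour of $x$ in $B$, so that $m_B\ge6$. Lemmas 2 and 3 exclude $\delta_A=1$ and $\delta_A=\sqrt2$. Thus $\delta_A=0$, we are in row 3, and $u\not\sim b'$. The port is the cycle $axbu$, so $ub$ is simple. The edge $xb$ alone gives $\Sigma\ge.5/\sqrt{.448\cdot.155}>1$.

*Suppose $u\perp A$.* If $x$ had equal labels to $a$ and $a'$, ports would occur in pairs. So $m_A\ge5$, and $\nu(\delta_B+w_Bw_{xu})\ge\frac34$.

If $x\sim u$, then $x$ and $u$ have different single neighbours in $B$, and all labels at $x$ are 3 or 5. Lemma 3 excludes $m_B\ge6$. For $m_B=4$ we have $\delta_B=\varphi^2$, which also fails.

So the port is a path $a$–$x$–$b$–$u$, with labels $[3,5,3]$ or $[4,3,5]$. If $x\sim b'$, the congruence gives $m_{ub'}=m_{ub}$, hence a second port. Thus $x\not\sim b'$, and the congruence gives $u\not\sim b'$.

For $[3,5,3]$ we have $m_B\le6$, so $Bu$ is not Lannér. For $[4,3,5]$, the value of $x$ on $A$ must be $1/(\varphi^2-\sigma_{m_B})<.54$. This leaves row 3 with $m_B=10$, where both sides equal $1/\sqrt5$.

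By (2), this piece is realised, with $(u,v)<0$. Its port has two caps, giving two polytopes.

## 10. The cyclic piece and T7

**Lemma 7.** There are no nodes $0,\dots,6$ such that $012345$ and $123456$ are hexads whose Lannér subdiagrams are exactly their consecutive triples.

This excludes T7. It also excludes the cyclic piece, whose single port contains two cyclically consecutive nodes, which we name 6 and 0.

*Proof.* By (R), $1\sim2\sim3\sim4\sim5$. Work in $012\,|\,345$, where $4d_2d_3\ge w_{23}^2$ by Lemma 1(b).

**Step 1: $12\perp45$.** Otherwise, by symmetry, $m_{12}=3$ and $m_{45}\le5$. There are two possibilities.

In the first, $m_{01},m_{23}\ge7$. Then $H=w_{01}w_{23}w_{45}$, so these labels are $8,8,4$. But then $d_2d_3<.71<w_{23}^2/4$.

In the second, 0 and 3 are joined to both 1 and 2, with their heavy edges at different nodes. Then $012$ and $345$ are cycles with one heavy edge, of label at most 5. The three connecting edges give $\Sigma\ge.707/1.619+1/\sqrt{.746\cdot1.619}>1$.

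By symmetry, assume now that $m_{23}\ge m_{34}$. Then $m_{23}\ge5$, so $d_2d_3>.654$. Also
$$H=w_{45}(w_{01}w_{23}+w_{02}w_{13}+w_{03}w_{12})+w_{12}(w_{04}w_{35}+w_{05}w_{34}).$$

**Step 2: $m_{23}\ge6$.** The edges $02,03,35$ are absent. If 0 is joined to $45$, one of $m_{01},m_{45}$ is 3 and the other is at most 5. Then $d_2d_3<1.9/3$, which is too small.

So $H=w_{01}w_{23}w_{45}$, and these labels are $(4,*,4)$, $(4,8,8)$ or $(8,8,4)$. If $1\sim3$, then $m_{01}=4$, $m_{34}=3$ and $m_{45}=8$, so $d_2d_3<.71$. Hence $23$ is the only connecting edge, and $4d_2d_3=w_{23}^2$.

For $(4,*,4)$ this fails, because $d_2d_3<\cos(2\pi/m_{34})<w_{23}^2/4$. The other two cases require $\cos(2\pi/m)\,d(2,n;8)=.854$ for some $m\ge5$ and $n\ge3$. The left side is too small for $n=3$ and too large for $n\ge5$. For $n=4$ it requires $\cos(2\pi/m)=.354$, which is impossible.

**Step 3: $m_{23}=5$.** Now $m_{34}\in\{4,5\}$, and the edges $02,03,04,13,35$ are simple or absent. If $3\sim5$, then $0\not\sim2,3$. If any of $03,04,13$ is present, then $m_{01}\le3$.

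*Suppose 0 is joined to $45$.* Then $m_{45}$ and the labels at 0 are at most 5.

- Let $45$ be heavy and $3\sim5$. Then $m_{01}=3$ and $m_{12}\ge7$. So $H=\varphi w_{45}+w_{12}g$ with $g\in\{1,w_{34}\}$, and Lemma 3 gives $\nu(H)<1$.
- Let $45$ be heavy and $3\not\sim5$. Then $d_3<.895$, so $d_2>.73$. The edges at 0 are simple, so $012$ is a cycle with $m_{12}\ge5$. Now $d_2<4/3$ forces $m_{34}=m_{45}=5$. Thus $H=\varphi(\varphi+w_{13}+w_{12}w_{05})$, which forces $0\sim5$ and $m_{12}=5$.
- Let $45$ be simple. Then $3\sim5$ and $d_3<.746$, so $01$ is heavy and $0\sim5$. Thus $H=\varphi w_{01}+w_{12}w_{34}$, which forces $m_{12}\le5$.

In the last two cases,
$$\Sigma\ge .809/\sqrt{.746\cdot.895}+.5/\sqrt{1.619\cdot.895}>1.$$

*Suppose $0\perp45$.* Then $\nu(\varphi w_{01}+w_{02}w_{13}+w_{03}w_{12})\ge\frac12$. If $0\sim3$, this expression is $\varphi+w_{12}$ with $m_{12}\ge7$. If $0\not\sim3$ and $1\sim3$, it is $1$, $\varphi$ or $\varphi^2$. Both are impossible. Hence $d_2d_3=.6545$, and either $m_{01}=m_{45}=4$ or $m_{01}=2$.

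In the first case, $d_3\in\{.309,1.5,1.953\}$, so $d_2\in\{2.118,.436,.335\}$. But $d(2,m;4)$ takes the values $.309,.5,\dots$, all below 1, and $d(3,m;4)$ takes the values $.707,1.5,1.953,2.225,\dots$. There is no match.

In the second case, $m_{02}=3$, $m_{12}\ge7$ and $3\not\sim5$. Since $d_2<\frac14$, we have $m_{45}\ge8$. Now use the hexad $123\,|\,456$, for which
$$H=w_{12}(w_{34}w_{56}+w_{36}w_{45}).$$
If $3\sim6$, then $36$ and $56$ are simple, and $\nu(H)\le\frac12$. So $3\not\sim6$, and $m_{56}\ne3$. If $m_{56}\ge4$, then in this hexad $d_3d_4>2.47\cdot.7>1$, contradicting the equality in Lemma 1(b). Thus $m_{56}=2$ and $m_{46}=3$.

Put $s=\sigma_{m_{12}}$, $t=\sigma_{m_{45}}$ and $\beta=w_{34}^2$. The two hexads give
$$(1-s)(\beta-t)=\varphi^2t,\qquad(1-t)(\varphi^2-s)=\beta s.$$
Subtracting gives $s-t=\varphi^2-\beta$. Hence $s=.453$ if $\beta=\varphi^2$, and $s=.776$ if $\beta=2$. But $\sigma_7,\sigma_8,\sigma_9,\sigma_{10},\dots$ equal $.753,.586,.468,.382,\dots$. ∎

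## 11. Conclusion and the two remaining types

The polytopes with a port number $294+3+15+2=314$, by §§5–7, 9 and 10. Types T1–T4 give $3+4+1+4=12$ polytopes, and types T5–T7 give none. This proves the Theorem. ∎

For completeness, here are the ten known polytopes of types T9 and T10, with the dotted weights $-(e,f)$ from [MZ]. Unlisted non-dotted pairs are orthogonal, and edges are simple unless a label is given. Each Gram matrix has rank 5, and Lemma 5 applies.

For T9, the weights are listed for $xz'$ (equal to that of $x'z$), $zz'$ and $yy'$.

- **Three polytopes.** Both $x,x'$ have type $(3,3;5)$ on $A$, and $y\sim a,z,z'$. The node $y'$ is joined to nothing, to $a,z,z'$, or to $a',z,z'$. The weights are $\varphi,\varphi$, and respectively $\frac12\sqrt{3+3/\sqrt5}$, $(5+3\sqrt5)/10$ or $\varphi^2/2$.
- **Two polytopes.** The path $x,a,a',x'$ is $[4,5,4]$, and $y\sim x,x',z,z'$. The node $y'$ is joined to nothing or to the same four nodes. The weights are $\varphi,\varphi^2$, and $\varphi/\sqrt2$ or $\varphi$.
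- **Two polytopes.** The nodes $x,x'$ have type $(3;8)$ on $A$, with the same neighbours. The paths $x,y,z$ and $x',y',z'$ are $[4,3]$. The weights are $1+\frac1{\sqrt2}$, $\frac32+\frac1{\sqrt2}$ and $\frac12+\frac1{\sqrt2}$.
- **One polytope.** The cycle $a,a',x',x$ is $(7,3,3,3)$, and the paths $x,y,z$ and $x',y',z'$ are $[3,4]$. With $g=\gamma_7$, the weights are $(g^2+g-1)/\sqrt2$, $g^2+g$ and $(g^2-1)/2$. This polytope has an angle $\pi/7$.

For T10 there are **two polytopes**. The triple $b_1b_2b_3$ is the cycle $(4,4,4)$, and the $v_i$ have type $(3;8)$ on $A$, with the same neighbours. All three dotted weights are $\sqrt{1+1/\sqrt2}$.

With the 12 cubes, this gives $314+12+12+10=348$ polytopes. Given the two results cited in §1, the only step of the full theorem not established here is that types T9 and T10 have no further examples.
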